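\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\divi}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Gonality pencils and the Newton polygon modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A theorem of Castryck and Cools, refining work of Kawaguchi, says that the gonality pencils of a non-degenerate curve are given by monomials, unless the Newton polygon belongs to an explicit list. We give a short proof of the full statement. Sorting the lattice points of the Newton polygon by parity and applying Riemann--Roch on the curve, we write a function of small degree as a quotient of two Laurent polynomials supported on half the polygon. The theorem and its exceptions then follow from B\'ezout-type estimates. The proof needs no extension theorem for morphisms, no vector bundles and no computer, and it works in every characteristic.
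\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ and an irreducible Laurent polynomial $f \in k[x^{\pm1},y^{\pm1}]$ whose Newton polygon $\Delta$ is two-dimensional. For a face $\tau$ of $\Delta$, possibly $\Delta$ itself, write $f_\tau$ for the sum of the terms of $f$ with exponent in $\tau$. One calls $f$ \emph{non-degenerate} if no $f_\tau$ vanishes together with both its partial derivatives at a point of $(k^\ast)^2$. We assume this throughout. Let $U(f) \subset (k^\ast)^2$ be the zero locus of $f$, and let $C$ be its smooth projective model, of genus $g$ and gonality $\gamma$.

The most visible pencils on $C$ consist of the fibers of a monomial $x^ay^b$ with $\gcd(a,b)=1$. They are called \emph{combinatorial}, and their least degree is the lattice width of $\Delta$. Castryck and Cools conjectured in \cite{CaCo} that for generic $f$ this is the gonality, with a few exceptions. Kawaguchi \cite[Thm.\,1.3]{Kawaguchi} proved this for curves that are not isomorphic to a smooth plane curve, and showed that as a rule \emph{all} gonality pencils are combinatorial. The definitive statement, with the exceptions listed in terms of $\Delta$, is due to Castryck and Cools \cite[Thm.\,6.1]{pencils} and appears as Theorem~\ref{main} below. For sufficiently ample curves, Lebovitz and Stapleton \cite{LS} later obtained another derivation of the value of the gonality.

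The proof in \cite{pencils}, which follows Kawaguchi's method, rests on a refinement of Serrano's theorem on extending morphisms from a curve to a surface; the refinement has to be extracted from the proof in \cite{Serrano}. To apply it, one enlarges $\Delta$ to a maximal polygon with the same interior lattice points and establishes special area bounds for maximal polygons of lattice width $3$, $4$, $5$ and $6$. These bounds are obtained by computer enumeration in \cite{pencils}, and by a long case analysis in \cite{Kawaguchi}.

Our proof dispenses with all of these steps. In Section~\ref{sec_parity} we attach a \emph{weight} to each of the four classes of $\ZZ^2$ modulo $2$, by counting its points in $\Delta$, interior points twice. In Section~\ref{sec_functions} we show that a function on $C$ whose degree is less than one of the weights is a quotient of two Laurent polynomials supported on a translate of $\frac12\Delta$. This is the main new point, and it takes one application of Riemann--Roch. In Section~\ref{sec_gonality} we deduce the theorem and the formula for the gonality. Beyond textbook material we use only the classical area inequality \eqref{FM}, which the earlier proofs use as well. The assumption $\operatorname{char} k = 0$ of \cite{pencils,Kawaguchi} is not needed. We do not revisit the results of \cite{pencils} on near-gonal pencils and scrollar invariants.

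Several ingredients are borrowed. Inequalities of the shape \eqref{key} are the usual output of Serrano's method and of the vector bundle method of Reider and Lazarsfeld \cite{Lazarsfeld}. The idea of exploiting them through mixed volumes with a segment, a square and two small triangles is taken from \cite[\S6]{pencils}. The count in Lemma~\ref{halving} is a form of the base-point free pencil trick. Finally, rounded fractional divisors are known to offer an alternative approach to Reider-type results; see for instance \cite{FdB}.

\section{Notation and conventions} \label{sec_notation}

We write $X,Y$ for the coordinates on $\mathbb{R}^2$. A \emph{lattice polygon} is the convex hull of finitely many points of $\ZZ^2$, so points and segments are allowed. The symbol $\cong$ denotes equivalence under affine automorphisms of $\ZZ^2$. Such an automorphism amounts to changing the coordinates on $(k^\ast)^2$ monomially and multiplying $f$ by a monomial, which affects neither $C$ nor its set of combinatorial pencils. The interior of $\Delta$ is denoted by $\Delta^\circ$, and $\Delta^{(1)} = \conv(\Delta^\circ \cap \ZZ^2)$. Up to equivalence, the following names agree with those of \cite{pencils}:
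\begin{gather*}
\Sigma = \conv\{(0,0),(1,0),(0,1)\}, \qquad \square = [0,1]^2, \qquad \Upsilon = \conv\{(-1,-1),(1,0),(0,1)\},\\
\Gamma^5_i = \conv\{(0,1),(-1,0),(0,-1),(1,1-i)\} \qquad (i=1,2,3).
\end{gather*}

Let $\Vol$ be the Euclidean area. The \emph{mixed volume}
\[ \MV(P,Q) = \Vol(P+Q) - \Vol(P) - \Vol(Q) \]
of two convex polygons is translation invariant, monotone and Minkowski additive in each argument, and $\MV(Q,Q) = 2\Vol(Q)$. If $Q$ is a two-dimensional lattice polygon then
\begin{equation} \label{edges}
 \MV(P,Q) = \sum_e |e| \cdot \max_P \lambda_e,
\end{equation}
where $e$ runs over the edges of $Q$, $|e|$ is the lattice length of $e$, and $\lambda_e$ is its primitive outer normal, viewed as a linear form.

For primitive $v = (a,b) \in \ZZ^2$, the number $\MV(P,[0,v])$ is the length of the image of $P$ under $aY-bX$. Its minimum over all such $v$ is the \emph{lattice width} $\lw(P)$. We abbreviate $w = \lw(\Delta)$. Fejes T\'oth and Makai \cite{FM} proved that a plane convex body of lattice width $w$ has area at least $\frac38w^2$, so
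\begin{equation} \label{FM}
 2\Vol(\Delta) \geq \tfrac34 w^2.
\end{equation}

\noindent\emph{Example.} Let $Q$ be $\Sigma$ or $\Upsilon$, whose lattice widths are $1$ and $2$, and put $m = \MV(\Delta,Q)$. The inequalities $\lambda_e \leq \max_\Delta \lambda_e$ define a triangle $\Theta \supset \Delta$, which by \eqref{edges} is a real translate of $m\Sigma$, respectively $\frac m3 \Upsilon$. Hence
\begin{equation} \label{triangles}
 w \leq m \quad \text{if } Q = \Sigma, \qquad\qquad w \leq \tfrac23 m \quad \text{if } Q = \Upsilon.
\end{equation}
Equality forces $\Delta = \Theta$. Indeed, each vertex of $\Theta$ is the unique maximum of a linear form that computes $\lw(\Theta)$: take $X$, $Y$, $-X-Y$ for $\Sigma$, and $X$, $Y$, $-X$ for $\Upsilon$.

\section{Lattice points modulo two} \label{sec_parity}

A \emph{class} is a coset of $2\ZZ^2$ in $\ZZ^2$, and distinct points of the same class are called \emph{congruent}. We first record two familiar facts.

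\begin{lemma} \label{small}
Let $Q$ be a non-empty lattice polygon.
\begin{enumerate}
\item[(i)] If $Q$ has no two congruent lattice points, then it is a point, a primitive segment, or equivalent to one of $\Sigma$, $\square$, $\Upsilon$.
\item[(ii)] If $Q$ has exactly one interior lattice point and four boundary lattice points, then $Q \cong \Gamma^5_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) There are at most four lattice points in $Q$, and no three are collinear. If there are three, then $Q \cong \Sigma$ by Pick's theorem. If there are four in convex position, then any three span a triangle of area $\frac12$, so opposite sides are parallel and $Q \cong \square$. If there are four and one lies inside the triangle spanned by the others, then it cuts this triangle into three pieces of area $\frac12$. It is therefore the centroid, and $Q \cong \Upsilon$.

(ii) Put the interior point at the origin. Consecutive boundary points are bases of $\ZZ^2$, so the boundary points generate a smooth complete fan with four rays. This is the fan of a Hirzebruch surface \cite[\S2.5]{Fulton}, so we can take them to be $(0,1)$, $(-1,0)$, $(0,-1)$, $(1,-a)$ with $a \geq 0$. As $(0,-1)$ is not interior, $a \leq 2$.
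\end{pf}

The \emph{weight} of a class $c$ is $\sharp(\Delta \cap c) + \sharp(\Delta^\circ \cap c)$. Pick's theorem says that
\begin{equation} \label{pick}
 \text{the four weights add up to } 2\Vol(\Delta) + 2.
\end{equation}

\begin{lemma} \label{heavy}
If $\Delta$ has two congruent interior lattice points, then some class has weight greater than $w$.
\end{lemma}

\begin{pf}
Suppose that all weights are at most $w$. Then $\frac34w^2 + 2 \leq 4w$ by \eqref{FM} and \eqref{pick}, so $w \leq 4$. Call a class \emph{full} if it contains two interior points of $\Delta$. Since a full class exists, $w = 4$, and a full class contains no third point of $\Delta$.

Only one class is full. For if two were, the other two would form a coset of a subgroup of index $2$ containing all vertices of $\Delta$. By Pick's theorem for this coset, their weights would add up to $\Vol(\Delta)+2$. By \eqref{pick} the two full classes would have total weight $\Vol(\Delta)$. Thus $\Vol(\Delta) = 8$ and $\Vol(\Delta)+2 \leq 8$, which is absurd. Consequently $\Delta$ has at most five interior lattice points. We will exhibit six.

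The two points of the full class differ by twice a primitive vector, so we may take them to be $(\pm1,0)$. Suppose that $\Delta$ meets the line $Y=2$. The intersection contains no lattice point with odd $X$, so after a shear $(X,Y) \mapsto (X - aY,Y)$ it lies in $|X|<1$. Because $(\pm1,0) \in \Delta$, convexity gives $|X|<1$ on all of $\Delta \cap \{Y \geq 2\}$. So every vertex in this region has the form $(0,h)$, and $h=2$, since otherwise $(0,0)$ and $(0,2)$ would make a second class full. We conclude that $\Delta \cap \{Y \geq 2\}$ is either empty or a single point of $2\ZZ^2$ at height $2$. The analogous statement holds for $\Delta \cap \{Y \leq -2\}$.

As $w=4$, both points are present. After a shear and a reflection they are $(0,2)$ and $(2a,-2)$ with $a \geq 0$. This gives five interior points
\[ (-1,0), \quad (0,0), \quad (1,0), \quad (0,1), \quad (a,-1). \]
The class $2\ZZ^2$ has already reached weight $4$, so $(-2,0) \notin \Delta$. But $(-1,0)$ is interior, so $\Delta$ has a vertex with $X \leq -2$, and this vertex must lie at height $\pm1$. Joining it to $(0,1)$ or to $(a,-1)$, we find that $(-1,1)$ or $(-1,-1)$ is a sixth interior point.
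\end{pf}

\section{Functions of small degree on non-degenerate curves} \label{sec_functions}

\subsection*{Divisors on toric surfaces}
The following facts can be found in \cite{CLS,Fulton}; see \cite{Danilov} for toric varieties over arbitrary fields. Let $S$ be a smooth projective toric surface. Let $v_1,\dots,v_r$ be the primitive generators of the rays of its fan, in cyclic order, and let $D_1,\dots,D_r$ be the corresponding prime divisors. Then $K = -\sum D_\ell$ is a canonical divisor. The order of a Laurent polynomial along $D_\ell$ is the minimum of $\langle \cdot,v_\ell\rangle$ on its support.

Given $D = \sum b_\ell D_\ell$ and $u \in \ZZ^2$, say that $v_\ell$ is \emph{violated} by $u$ if $\langle u,v_\ell\rangle < -b_\ell$. The space $H^0(S,D)$ is spanned by the monomials whose exponent violates no $v_\ell$. Moreover $H^1(S,D) = 0$ if, for every $u$, the violated $v_\ell$ (if any) are cyclically consecutive. This is the surface case of the \v{C}ech computation in \cite[Thm.\,9.1.3]{CLS}.

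For $P \subset \mathbb{R}^2$, let $L(P)$ be the space of Laurent polynomials supported on $P$. For a lattice polygon $P$, put $D_P = -\sum_\ell \min_P \langle\cdot,v_\ell\rangle \, D_\ell$. If the fan of $S$ refines the normal fans of $P$ and $Q$, then $D_P \cdot D_Q = \MV(P,Q)$.

We always take a fan that refines the normal fan of $\Delta$. The closure of $U(f)$ in $S$ is then the divisor $\divi(f) + D_\Delta$. It is smooth by non-degeneracy, and we identify it with $C$. By adjunction $K_C = (K+D_\Delta)|_C$ is a canonical divisor. Since $H^0(S,K) = H^1(S,K) = 0$, restriction gives the classical identification
\begin{equation} \label{canonical}
 H^0(C,K_C) = L(\Delta^\circ), \qquad \text{so that} \qquad g = \sharp(\Delta^\circ \cap \ZZ^2).
\end{equation}

\subsection*{Quotients of Laurent polynomials}
The degree of a non-zero function on $C$ is the degree of its divisor of poles.

\begin{lemma} \label{degree}
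Let $p,q$ be coprime Laurent polynomials, neither divisible by $f$, and let $Q$ be the convex hull of the union of their supports. Then the function $t = p/q$ on $C$ satisfies
\[ \MV(\Delta,Q) - \MV(Q,Q) \leq \deg t \leq \MV(\Delta,Q). \]
\end{lemma}

\begin{pf}
Let the fan of $S$ also refine the normal fan of $Q$. The divisors $E_p = \divi(p)+D_Q$ and $E_q = \divi(q)+D_Q$ are effective. They share no component meeting the torus, by coprimality, and they share no $D_\ell$, by the definition of $Q$. So the scheme $E_p \cap E_q$ has length $D_Q^2 = \MV(Q,Q)$. Now $\divi(t) = E_p|_C - E_q|_C$. Both terms have degree $\MV(\Delta,Q)$, and the part that cancels is the subscheme $C \cap E_p \cap E_q$ of $E_p \cap E_q$.
\end{pf}

In particular, for primitive $v=(a,b)$ the monomial $x^ay^b$ has degree $\MV(\Delta,[0,v])$. The least degree of a combinatorial pencil is therefore $w$, and $\gamma \leq w$.

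Next we split the canonical divisor into two nearly equal parts.

\begin{lemma} \label{split}
There is a divisor $B$ on $C$ for which restriction to $C$ gives isomorphisms
\[ L(\tfrac12\Delta) \to H^0(C,B) \qquad \text{and} \qquad L(\tfrac12\Delta^\circ) \to H^0(C,K_C-B). \]
\end{lemma}

\begin{pf}
Write $D_\Delta = \sum a_\ell D_\ell$ and put
\[ D = \sum \lfloor a_\ell/2 \rfloor D_\ell, \qquad D' = K + D_\Delta - D = \sum \left( \lceil a_\ell/2 \rceil - 1\right) D_\ell. \]
With respect to $D$, a point $u \in \ZZ^2$ violates $v_\ell$ if and only if $\langle 2u,v_\ell\rangle < -a_\ell$, that is,
\[ \langle z - 2u, v_\ell \rangle > 0 \quad \text{for all } z \in \Delta. \]
With respect to $D'$ the condition is the same, with $\geq$ in place of $>$. Hence $H^0(S,D) = L(\frac12\Delta)$ and $H^0(S,D') = L(\frac12\Delta^\circ)$. In both cases the violated $v_\ell$ are exactly those in some convex cone, which contains no line because $\Delta$ is two-dimensional. So they are consecutive, and $H^1(S,D) = H^1(S,D') = 0$. By Serre duality $H^1(S,D'-C) = H^1(S,D-C) = 0$. Thus, with $B = D|_C$, both restriction maps are surjective. They are injective because the Newton polygon of a non-zero multiple of $f$ contains a translate of $\Delta$, and so does not fit inside $\frac12\Delta$.
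\end{pf}

\begin{lemma} \label{halving}
Let $t$ be a non-constant function on $C$ whose degree is less than the weight of the class $2\ZZ^2$. Then $t = p/q$ for coprime $p,q \in L(\frac12\Delta)$.
\end{lemma}

\begin{pf}
Put $n = h^0(C,B)$ and $n' = h^0(C,K_C-B)$. By Lemma~\ref{split} the weight of $2\ZZ^2$ is $n+n'$, and by Riemann--Roch $n-n' = \deg B + 1 - g$. Let $A$ be the divisor of poles of $t$, and suppose that $t$ is not a quotient of two elements of $L(\frac12\Delta)$. Then:
\begin{itemize}
\item the subspaces $H^0(C,B)$ and $t\,H^0(C,B)$ of $H^0(C,B+A)$ intersect trivially;
\item $H^0(C,K_C-B-A) = 0$, since for a non-zero element $h$ both $h$ and $th$ would lie in $H^0(C,K_C-B) = L(\frac12\Delta^\circ)$.
\end{itemize}
Therefore
\[ 2n \leq h^0(C,B+A) = \deg B + \deg t + 1 - g = n - n' + \deg t, \]
contradicting $\deg t < n+n'$. So $t = p/q$ with $p,q \in L(\frac12\Delta)$.

Finally, divide $p$ and $q$ by their greatest common divisor, multiplied by a monomial so that its constant term is non-zero. As Newton polygons add under multiplication, the quotients are still supported on $\frac12\Delta$.
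\end{pf}

\noindent\emph{Remark.} Translating $\Delta$ moves any class to $2\ZZ^2$. Since $C^2 = 2\Vol(\Delta)$, it follows from \eqref{pick} that the lemma applies whenever $C^2 \geq 4\deg t - 1$, while Serrano's method asks for $C^2 > 4\deg t$. It can apply beyond this range. For example, $\conv\{(-2,-2),(2,-1),(0,2)\}$ has $C^2 = 14$, but the class of $(0,1)$ has weight $5$, so functions of degree $4$ are covered. This margin is the reason why we never have to enlarge $\Delta$.

\section{Gonality} \label{sec_gonality}

In characteristic zero, the following is \cite[Thm.\,6.1]{pencils}.

\begin{theorem} \label{main}
Let $f$ be a non-degenerate Laurent polynomial with two-dimensional Newton polygon $\Delta$, and let $C$ be the smooth projective model of $U(f)$. If $C$ has a gonality pencil that is not combinatorial, then $\Delta^{(1)}$ is equivalent to one of
\begin{equation} \label{list}
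 \emptyset, \quad (d-3)\Sigma \ \ (d \geq 3), \quad \Upsilon, \quad 2\Upsilon, \quad \Gamma^5_1, \quad \Gamma^5_2, \quad \Gamma^5_3.
\end{equation}
\end{theorem}

The same argument determines the gonality for every $\Delta$, including the exceptional ones; compare \cite[Cor.\,6.2]{pencils}, where the answer is expressed through $\Delta^{(1)}$.

\begin{corollary} \label{formula}
The gonality of $C$ is $\lw(\Delta)-1$ if $\Delta \cong 2\Upsilon$ or $\Delta \cong d\Sigma$ with $d \geq 2$. In all other cases it is $\lw(\Delta)$.
\end{corollary}

\noindent\emph{Remark.} Non-degeneracy serves only to make the closure of $U(f)$ in $S$ smooth, and the fan of $S$ may be refined at will. So both statements hold as soon as $U(f)$ has smooth closure in some projective toric surface.

\medskip

\begin{pf}[Proof of Theorem~\ref{main}]
A gonality pencil has no base points, so it consists of the fibers of a function $t$ of degree $\gamma \leq w$. We show that the pencil is combinatorial or that $\Delta^{(1)}$ occurs in \eqref{list}.

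First suppose that $\Delta^{(1)}$ has no two congruent lattice points. If it does not occur in \eqref{list}, then by Lemma~\ref{small}.(i) we may assume that it is $\conv\{(0,0),(1,0)\}$ or $\square$. By \eqref{canonical} the canonical map is $(1:x)$ or $(1:x:y:xy)$. In the first case $g=2$, and the unique $g^1_2$ is given by $x$. In the second case $C$ is a canonical curve of genus $4$ on a smooth quadric. Its gonality pencils are the two $g^1_3$'s cut out by the rulings \cite[Example~IV.5.5.2]{Hartshorne}, and these are given by $x$ and $y$.

Otherwise Lemma~\ref{heavy} provides a class of weight greater than $\gamma$, and this is all that we use from now on. Translate $\Delta$ so that this class is $2\ZZ^2$. Write $t = p/q$ as in Lemma~\ref{halving}, and let $Q$ be the convex hull of the supports of $p$ and $q$. Then $Q$ is not a point, and $2Q \subset \Delta$. Put
\[ m = \MV(\Delta,Q), \qquad s = \MV(Q,Q). \]
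Monotonicity of the mixed volume and Lemma~\ref{degree} give
\begin{equation} \label{key}
 2s \leq m \leq \gamma + s.
\end{equation}
By Lemma~\ref{small}.(i) there are four cases.

\medskip
\noindent\emph{Case 1: $Q$ is a primitive segment.} If its direction is $(a,b)$, then $t$ is a fractional linear function of $x^ay^b$, so the pencil is combinatorial.

\medskip
\noindent\emph{Case 2: $Q$ has two congruent lattice points, or $Q \cong \square$.} Then $Q$ contains a translate of $[0,v]+[0,v']$ for primitive vectors $v,v'$, possibly equal. Hence $m \geq 2w$. As \eqref{key} implies $s \leq \gamma$, we obtain
\[ 2w \leq m \leq \gamma + s \leq 2\gamma \leq 2w. \]
So $s = \gamma = w$ and $m = 2s$. In particular $Q$ is two-dimensional and $\MV(\Delta,Q) = \MV(2Q,Q)$. Since $2Q \subset \Delta$, formula \eqref{edges} shows that each $\lambda_e$ has the same maximum on $\Delta$ as on $2Q$. Therefore $\Delta = 2Q$, and $w$ is even. Now \eqref{FM} reads $4w \geq \frac34w^2$, so $s = w \in \{2,4\}$.

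Let $Q$ have $i$ interior and $b \geq 3$ boundary lattice points. Pick's theorem for $Q$ and $2Q$ gives $s = 2i+b-2$ and $4s = 2g+2b-2$, whence $g = s-1+2i$. If $s=2$, then $i=0$ and $g=1$, so $\Delta^{(1)} \cong 0\Sigma$. If $s=4$, then $i \leq 1$, and $i = 0$ is impossible because a curve of genus $3$ has gonality at most $3$. So $i=1$, $b=4$ and $g=5$. If $u$ is the interior lattice point of $Q$, then $u+Q$ lies in $\Delta^\circ$ and has five lattice points. Thus $\Delta^{(1)} = u+Q$, which is equivalent to one of $\Gamma^5_1,\Gamma^5_2,\Gamma^5_3$ by Lemma~\ref{small}.(ii).

\medskip
In the two remaining cases we normalize $Q$ by a linear change of coordinates and a translation. We translate $\Delta$ by twice the same vector, so that still $2Q \subset \Delta$.

\medskip
\noindent\emph{Case 3: $Q = \Sigma$.} By \eqref{edges}, the closure of $U(f)$ in $\PP^2$ has degree $m$, and $2 \leq m \leq \gamma+1$ by \eqref{key}. This plane curve is smooth, since projection from a singular point would have degree at most $m-2 < \gamma$. So $g = (m-1)(m-2)/2$. By \eqref{canonical}, $\Delta$ then has the same interior lattice points as the translate of $m\Sigma$ containing it. Hence $\Delta^{(1)}$ is empty or equivalent to $(m-3)\Sigma$.

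\medskip
\noindent\emph{Case 4: $Q = \Upsilon$.} The outer normals of $\Upsilon$ are
\[ \lambda_1 = X+Y, \qquad \lambda_2 = Y-2X, \qquad \lambda_3 = X-2Y, \]
and the lattice symmetries of $\Upsilon$ permute them arbitrarily. Put $c_j = \max_\Delta \lambda_j$. Then $c_j \geq 2$ because $2\Upsilon \subset \Delta$, and $m = c_1+c_2+c_3$ by \eqref{edges}. As $s=3$, we get from \eqref{key} and \eqref{triangles} that
\begin{equation} \label{upsilon}
 m-3 \leq \gamma \leq w \leq \tfrac23 m.
\end{equation}
Thus $6 \leq m \leq 9$.
\begin{itemize}
\item If $m=9$, then equality holds in \eqref{triangles}. So $\Delta \cong 3\Upsilon$ and $\Delta^{(1)} \cong 2\Upsilon$.
\item If $m=8$, we may assume that $(c_1,c_2,c_3)$ is $(2,2,4)$ or $(3,3,2)$. Either way, both $3X = 2\lambda_1+\lambda_3$ and $-3X = 2\lambda_2+\lambda_3$ are at most $8$ on $\Delta$. So the vertices of $\Delta$ satisfy $|X| \leq 2$, and $w \leq 4$. This contradicts \eqref{upsilon}.
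\item If $m \leq 7$, we may assume that $c_1 \leq 3$ and $c_2=c_3=2$. An interior lattice point of $\Delta$ then satisfies $\lambda_1 \leq 2$ and $\lambda_2,\lambda_3 \leq 1$, so it lies in $\Upsilon$ or equals $(1,1)$. Since $\Upsilon \subset \Delta^\circ$, we find that $\Delta^{(1)}$ is $\Upsilon$ or $\conv(\Upsilon \cup \{(1,1)\}) \cong \Gamma^5_2$.
\end{itemize}
So outside Case 1, the polygon $\Delta^{(1)}$ always occurs in \eqref{list}.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{formula}]
If $\Delta \cong d\Sigma$ with $d \geq 2$, then $C$ has a plane model of degree $d = w$. If $\Delta \cong 2\Upsilon$, then $g = w = 4$. In both cases $\gamma < w$, by projection from a point of the plane model, respectively because curves of genus $4$ have gonality at most $3$.

Now let $\Delta$ be arbitrary and assume $\gamma < w$. By \eqref{FM} and \eqref{pick}, the weights add up to at least $\frac34w^2+2 > 4(w-1) \geq 4\gamma$. So some class has weight greater than $\gamma$, and one of the four cases above occurs. Cases 1 and 2 would give $\gamma = w$. In Case 3 we have $w \leq m \leq \gamma+1 \leq w$. So $\gamma = w-1$, and equality in \eqref{triangles} gives $\Delta \cong w\Sigma$. In Case 4 we have $m-2 \leq w \leq \frac23m$ and $m \geq 6$. So $m=6$, $w=4$ and $\gamma=3$, and equality in \eqref{triangles} gives $\Delta \cong 2\Upsilon$.
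\end{pf}

\begin{thebibliography}{99}
\bibitem{CaCo} Wouter Castryck, Filip Cools, \emph{Newton polygons and curve gonalities}, Journal of Algebraic Combinatorics \textbf{35}(3), pp.\ 345--366, erratum pp.\ 367--372 (2012)
\bibitem{pencils} Wouter Castryck, Filip Cools, \emph{Linear pencils encoded in the Newton polygon}, International Mathematics Research Notices, pp.\ 2998--3049 (2017), arXiv:1402.4651
\bibitem{CLS} David Cox, John Little, Hal Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, American Mathematical Society (2011)
\bibitem{Danilov} Vladimir Danilov, \emph{The geometry of toric varieties}, Russian Mathematical Surveys \textbf{33}(2), pp.\ 97--154 (1978)
\bibitem{FM} L\'aszl\'o Fejes T\'oth, Endre Makai Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Scientiarum Mathematicarum Hungarica \textbf{9}, pp.\ 191--193 (1974)
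\bibitem{FdB} Guillermo Fern\'andez del Busto, \emph{Bogomolov instability and Kawamata--Viehweg vanishing}, arXiv:alg-geom/9306006 (1993)
\bibitem{Fulton} William Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies \textbf{131}, Princeton University Press (1993)
\bibitem{Hartshorne} Robin Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer (1977)
\bibitem{Kawaguchi} Ryo Kawaguchi, \emph{The gonality and the Clifford index of curves on a toric surface}, Journal of Algebra \textbf{449} (2016), arXiv:1310.5213
\bibitem{Lazarsfeld} Robert Lazarsfeld, \emph{Lectures on linear series}, arXiv:alg-geom/9408011 (1994)
\bibitem{LS} Audric Lebovitz, David Stapleton, \emph{The minimal fibering degree of a toric variety equals the lattice width of its polytope}, arXiv:2308.04421 (2023)
\bibitem{Serrano} Fernando Serrano, \emph{Extension of morphisms defined on a divisor}, Mathematische Annalen \textbf{277}(3), pp.\ 395--413 (1987)
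\end{thebibliography}

\end{document}
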